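\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\Acal{\mathcal{A}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\wnot{w_\circ}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The Yang--Zelevinsky theorem via the Laurent phenomenon]
{The Yang--Zelevinsky theorem on principal minors via the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yang and Zelevinsky realized each cluster algebra of finite type, with
principal coefficients at an acyclic seed, on a reduced double Bruhat cell.
They identified its cluster variables with principal minors and listed its
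primitive exchange relations. We give a short proof of these three results.
The only theorem on cluster algebras that it uses is the Laurent phenomenon.
In particular, the finiteness of the set of cluster variables is proved
along the way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

A Cartan matrix of finite type and a Coxeter element~$c$ give rise to two
rings. One is built recursively: it is the cluster algebra whose initial
exchange matrix is obtained from the Cartan matrix by choosing signs according
to~$c$. The other is geometric: it is the ring of regular functions on the
reduced double Bruhat cell $L^{c,c^{-1}}$ of \cite{bz}. S.-W.~Yang and
A.~Zelevinsky \cite{yz} proved that for principal coefficients the two rings
coincide, and that the recursion produces only principal minors.

Their proof draws on much of the structure theory. It uses the cluster
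structure on double Bruhat cells \cite{ca3}, the finite type classification
\cite{ca2}, compatibility degrees, and universal coefficients \cite{ca4}; the
last two are transported from a bipartite Coxeter element to an arbitrary one.
Rupel, Stella and Williams extended the result to Kac--Moody groups in
\cite{rsw1}, handling the coefficients through the duality between
$\mathbf{c}$- and $\mathbf{g}$-vectors, and to cluster monomials in
\cite{rsw2}, using Cambrian fans. These papers also start from the cluster
structure of \cite{ca3}, and they rely on the existing theory to know that in
finite type no cluster variable has been missed.

The proof given here is simpler in two respects. First, all of this theory is
replaced by one observation: the order of vanishing along an \emph{arbitrary}
cluster variable must be positive on one of the minors, and this forces the
variable to be that minor. Second, the calculations with minors shrink to two
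applications of the Bruhat decomposition. Factorization coordinates are not
needed, and one of the two families of exchange relations is obtained without
evaluating any minor. The main idea is already visible in rank two.

\begin{example}
For $G=SL_3$ and $c=s_1s_2$, the cell consists of the matrices
\[
\begin{pmatrix} *&y_1&0\\ 1&*&y_2\\ 0&1&*\end{pmatrix}\in SL_3,
\qquad y_1y_2\neq 0 .
\]
Let $x_J$ be the principal minor on the index set $J$. Then
\[
x_1x_2=x_{12}+y_1,\qquad x_{12}x_{23}=x_2+y_1y_2,\qquad x_2x_3=x_{23}+y_2 .
\]
Take any cluster variable $z$, and let $\nu(f)$ be the lowest exponent of $z$
in the Laurent expansion of $f$ in a cluster containing~$z$. Suppose that
$\nu\le0$ on all five minors. The three relations then give in turn
\[
\nu(x_2)=\nu(x_{12})-\nu(x_1),\qquad \nu(x_{23})=-\nu(x_1),\qquad
\nu(x_3)=-\nu(x_{12}).
\]
So $\nu$ vanishes on the initial cluster $(x_1,x_{12})$, and hence on every
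cluster. This contradicts $\nu(z)=1$. Thus $\nu$ is positive on one of the
minors, and unique factorization will show that this minor is~$z$.
\end{example}

Now let $G$ be any simply connected semisimple complex group of rank~$n$. We
write $W$ for its Weyl group, $\wnot$ for the longest element, $\omega_i$ for
the fundamental weights, and $\alpha_j=\sum_i a_{i,j}\omega_i$ for the simple
roots. The index $i^\star$ is defined by $\wnot\omega_i=-\omega_{i^\star}$. A
\emph{Coxeter element} $c$ is a product of all the simple reflections, each
taken once. Write $i\prec_c j$ if $a_{i,j}<0$ and $s_i$ stands to the left of
$s_j$ in~$c$. The matrix $B(c)=(b_{i,j})$ has $b_{i,j}=-a_{i,j}$ for
$i\prec_c j$, $b_{i,j}=a_{i,j}$ for $j\prec_c i$, and zeros elsewhere.

Fix $c$, and number the simple roots so that $c=s_1\cdots s_n$. Put
\[
L=L^{c,c^{-1}}=N\bar cN\cap B_-c^{-1}B_- .
\]
The notation here, and the generalized minors $\Delta_{\gamma,\delta}$, are
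recalled in Section~\ref{sec:cell}. Define functions on $L$ by
\[
x_\gamma=\Delta_{\gamma,\gamma}|_L,\qquad
\zeta_j=\Delta_{\omega_j,c\omega_j}|_L,\qquad
y_j=\zeta_j\prod_{i<j}\zeta_i^{a_{i,j}} .
\]
For $\beta=\sum m_j\alpha_j$ we write $y^\beta=\prod y_j^{m_j}$. The next four
statements form the main result of \cite{yz}, and carry the same numbers there.

\begin{theorem}
\label{th:ring}
The ring $\CC[L]$ is the complexified cluster algebra with principal
coefficients at the seed
\[
\Sigma_0=\bigl((x_{\omega_1},\dots,x_{\omega_n}),\,(y_1,\dots,y_n),\,B(c)\bigr).
\]
It has finite type, and its Cartan--Killing type is that of~$G$.
\end{theorem}

\begin{proposition}
\label{pr:h}
Each $i$ determines an integer $h(i)\ge1$ with
\[
\omega_i>c\omega_i>\dots>c^{h(i)}\omega_i=-\omega_{i^\star}.
\]
\end{proposition}

\begin{theorem}
\label{th:variables}
The map $\gamma\mapsto x_\gamma$ is a bijection from
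\[
\Pi(c)=\{c^m\omega_i: 1\le i\le n,\ 0\le m\le h(i)\}
\]
onto the set of all cluster variables.
\end{theorem}

An exchange relation is \emph{primitive} if one of the two terms on its right
side contains no cluster variable.

\begin{theorem}
\label{th:relations}
The complete list of primitive exchange relations is
\begin{align}
\label{eq:special}
x_{-\omega_k}\,x_{\omega_k}&=
y_k\prod_{i\prec_c k}x_{\omega_i}^{-a_{i,k}}
\prod_{k\prec_c i}x_{-\omega_i}^{-a_{i,k}}+1,\\
\label{eq:nonspecial}
x_{c^{m-1}\omega_k}\,x_{c^m\omega_k}&=
\prod_{i\prec_c k}x_{c^m\omega_i}^{-a_{i,k}}
\prod_{k\prec_c i}x_{c^{m-1}\omega_i}^{-a_{i,k}}
+y^{c^{m-1}\omega_k-c^m\omega_k},
\end{align}
where $1\le k\le n$ and $1\le m\le h(k)$.
\end{theorem}

The method also gives the supplements
\cite[Theorems 1.8, 1.10, 1.12 and Corollary~1.13]{yz}. Below, $e_i(t)$ and
$f_i(t)$ are the root subgroups of $\alpha_i$ and $-\alpha_i$.

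\begin{theorem}
\label{th:supplement}
Let $\gamma\in\Pi(c)$. With respect to $\Sigma_0$, the variable $x_\gamma$ has
$\mathbf{g}$-vector $\gamma$, in the basis of fundamental weights. If it is not
initial, its denominator vector is $c^{-1}\gamma-\gamma$, in the basis of
simple roots. Its $F$-polynomial has constant term~$1$ and equals
\[
\Delta_{\gamma,\gamma}\bigl(f_1(1)\cdots f_n(1)\,e_n(t_n)\cdots e_1(t_1)\bigr).
\]
\end{theorem}

The other results of \cite{yz}, such as those on compatibility degrees and
universal coefficients, are neither used nor reproved.

Section~\ref{sec:word} proves Proposition~\ref{pr:h} by constructing a reduced
word for $\wnot$ adapted to~$c$. Such words are classical, and \cite{speyer}
has a related argument. Section~\ref{sec:cell} gives coordinates on $L$ and
proves \eqref{eq:nonspecial}. The coordinates are known: they appear in
\cite{ghl}, as an instance of the Bott--Samelson coordinates of \cite{lumi}.
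The idea of deriving \eqref{eq:nonspecial} from the determinantal identity of
\cite{fz-double} comes from \cite{yz}. We include proofs of the coordinates
and of the identity.

Section~\ref{sec:cluster} proves Theorems~\ref{th:ring} and~\ref{th:variables}.
Its two uses of factoriality, in identifying the ring and in
Lemma~\ref{lem:prime}, follow Geiss, Leclerc and Schr\"oer \cite{gls}.
Lemma~\ref{lem:sign} is an easy case of a theorem of Cao and Li \cite{caoli};
see also \cite{ckq}. The functions $\gamma\mapsto-\nu(x_\gamma)$ are tropical
friezes, which are studied in \cite{guo,cgl} with the help of the finite type
theory. We use them instead to prove that the list of cluster variables is
complete. This step resembles the proof of Gabriel's theorem in \cite{bgp},
but we have not found it in the literature. Sections~\ref{sec:primitive}
and~\ref{sec:supplement} prove Theorems~\ref{th:relations}
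and~\ref{th:supplement}.

\section{Proof of Proposition~\ref{pr:h}}
\label{sec:word}

Fix a $W$-invariant inner product $\langle\cdot,\cdot\rangle$ on weights. The
roots $\beta_i=s_1\cdots s_{i-1}\alpha_i$ are exactly the positive roots that
$c^{-1}$ makes negative. The telescoping sums
\[
1-c=\sum_i s_1\cdots s_{i-1}(1-s_i)=\sum_i(1-s_i)s_{i+1}\cdots s_n
\]
give, for every weight $\lambda$,
\begin{equation}
\label{eq:1-c}
(1-c)\lambda=\sum_i\langle\lambda,\alpha_i^\vee\rangle\beta_i
=-\sum_i\langle c\lambda,\beta_i^\vee\rangle\alpha_i .
\end{equation}
In particular $(1-c)\omega_j=\beta_j$. Expanding
$(1-s_1\cdots s_{j-1})\alpha_j$ in the same way, we get
\begin{equation}
\label{eq:beta}
\beta_j=\alpha_j-\sum_{i<j}a_{i,j}\beta_i .
\end{equation}
Hence the $\beta_j$ form a basis of the root lattice, $1-c$ is injective, and
\begin{equation}
\label{eq:support}
\langle(1-c)\omega_j,\omega_i\rangle>0\quad\text{whenever } i\prec_c j .
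\end{equation}

Call $k$ \emph{initial} for a Coxeter element if $s_k$ can be written as its
first factor. For $w\in W$ put $c_w=w^{-1}cw$. A pair $(w,k)$ is a \emph{step}
if $c_w$ is a Coxeter element, $k$ is initial for it, and $w\alpha_k>0$. In
that case $ws_k$ is longer than $w$, and $c_{ws_k}$ is obtained from $c_w$ by
moving $s_k$ to the end. Since $c_w\omega_k=s_k\omega_k$, we also have
\begin{equation}
\label{eq:step}
ws_k\omega_k=cw\omega_k=w\omega_k-w\alpha_k,\qquad
ws_k\omega_i=w\omega_i\quad(i\ne k).
\end{equation}

\begin{lemma}
\label{lem:word}
There is a reduced word $(k_1,\dots,k_\ell)$ for $\wnot$, beginning with
$1,\dots,n$, such that $(w_{r-1},k_r)$ is a step for every $r$, where
$w_r=s_{k_1}\cdots s_{k_r}$.
\end{lemma}

\begin{proof}
The letters $1,\dots,n$ give $n$ steps. Suppose that further steps have led to
$w\ne\wnot$. It suffices to find one more. Put $\rho_j=(1-c)w\omega_j$. If
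$(w',j)$ was the last step with the letter $j$, then
$c^{-1}\rho_j=w'\alpha_j$ is a positive root, by \eqref{eq:step}. So if the
root $\rho_j$ is negative, then $-\rho_j=\beta_l=(1-c)\omega_l$ for some $l$,
and $w\omega_j=-\omega_l$.

Since $w\neq\wnot$, this cannot happen for all $j$. Let $s_k$ be the first
factor of $c_w$ with $\rho_k>0$. If $i\prec_{c_w}k$, then $w\omega_i=-\omega_l$
for some $l$, and \eqref{eq:support} for $c_w$ gives the contradiction
\[
0\ge\langle\rho_k,-\omega_l\rangle=\langle(1-c_w)\omega_k,\omega_i\rangle>0 .
\]
So $k$ is initial for $c_w$, and $w\alpha_k=\rho_k>0$.
\end{proof}

Fix such a word. From now on, a step means one of its $\ell$ steps. Let $h(i)$
be the number of occurrences of the letter $i$. Then Proposition~\ref{pr:h}
follows from \eqref{eq:step}, and $\Pi(c)$ is the set of all weights
$w_r\omega_i$. Note that it contains all the $\pm\omega_i$. If $i\prec_c k$,
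the letters $i$ and $k$ alternate in the word, starting with~$i$. So at the
$m$th step $(w,k)$ with the letter $k$,
\begin{equation}
\label{eq:neighbors}
w\omega_i=\begin{cases}
c^m\omega_i&\text{if } i\prec_c k,\\
c^{m-1}\omega_i&\text{if } i=k\text{ or } k\prec_c i .
\end{cases}
\end{equation}

A map $f$ from $\Pi(c)$ to an abelian group is \emph{additive} at the step
$(w,k)$ if
\[
f(w\omega_k)+f(ws_k\omega_k)=-\sum_{i\ne k}a_{i,k}f(w\omega_i).
\]

\begin{lemma}
\label{lem:additive}
If $f$ is additive at all steps after the first $r$, then on the weights
$w_s\omega_i$ with $s\ge r$ it agrees with a homomorphism defined on the weight
lattice.
\end{lemma}

\begin{proof}
Take the homomorphism that agrees with $f$ on the basis
$w_r\omega_1,\dots,w_r\omega_n$. It satisfies the same recursion as $f$, since
$\omega_k+s_k\omega_k=-\sum_{i\ne k}a_{i,k}\omega_i$.
\end{proof}

\section{Coordinates on $L$ and proof of relations \eqref{eq:nonspecial}}
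\label{sec:cell}

Let $H$ be the maximal torus, $N$ and $N_-$ the opposite maximal unipotent
subgroups, and $B_-=HN_-$. Let $\varphi_i:SL_2\to G$ correspond to $\alpha_i$,
and put
\[
e_i(t)=\varphi_i\smat1t01,\qquad f_i(t)=\varphi_i\smat10t1,\qquad
\bar s_i=\varphi_i\smat0{-1}10 .
\]
The representative $\bar w$ of $w\in W$ is the product of the $\bar s_i$ along
a reduced word. The antiautomorphism $g\mapsto g^T$ fixes $H$ pointwise and
interchanges $e_i(t)$ and $f_i(t)$. It satisfies $\bar w^T=\bar w^{-1}$.

The fundamental representation with highest vector $v_i$ of weight $\omega_i$
has a symmetric bilinear form with $(v_i,v_i)=1$ and $(gv,v')=(v,g^Tv')$.
Distinct weight spaces are orthogonal. The generalized minors of
\cite{fz-double} are
\[
\Delta_{w\omega_i,w'\omega_i}(g)=(\bar wv_i,\,g\bar w'v_i).
\]
The set $B_-N$ is defined by the nonvanishing of all
$\Delta_{\omega_i,\omega_i}$, and on it the factors in $B_-$ and $N$ are
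regular.

We need three subgroups of $N$:
\[
U=N\cap\bar cN_-\bar c^{-1},\qquad
U'=N\cap\bar c^{-1}N_-\bar c=\bar c^{-1}U^T\bar c,\qquad
N'=N\cap\bar c^{-1}N\bar c .
\]
The group $U$ is the product of the root subgroups of $\beta_1,\dots,\beta_n$.
Thus $U\bar c$ is parametrized isomorphically by
\[
Z(p)=e_1(p_1)\bar s_1\cdots e_n(p_n)\bar s_n,\qquad p\in\CC^n .
\]
By the Bruhat decomposition \cite[Chapter~8]{springer}, we have
\begin{equation}
\label{eq:bruhat}
\begin{aligned}
N\bar cN&=U\bar c\cdot N, & N\bar c&=U\bar c\cdot N',\\
B_-c^{-1}B_-&=B_-\cdot\bar c^{-1}U^T,\qquad & N&=U'\cdot N',
\end{aligned}
\end{equation}
and each of these four product maps is an isomorphism of varieties. Since
$f_i(1)=e_i(1)\bar s_ie_i(1)$, the element $g_0=f_1(1)\cdots f_n(1)$ lies in
$N_-\cap N\bar cN$. So $g_0g_0^T\in L$, and $L$ is nonempty.

\begin{proposition}
\label{pr:coordinates}
The $2n$ functions $x_{\omega_k}$, $x_{c\omega_k}$ are algebraically
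independent, the $\zeta_k$ are polynomials in them, and
\[
\CC[L]=\CC[x_{\omega_1},\dots,x_{\omega_n},x_{c\omega_1},\dots,x_{c\omega_n}]
[\zeta_1^{-1},\dots,\zeta_n^{-1}].
\]
\end{proposition}

\begin{proof}
Write $g\in N\bar cN$ as $Z(p)u$ with $u\in N$, and write $u\bar c=Z(q)u'$ with
$u'\in N'$. By \eqref{eq:bruhat}, $g\mapsto(p,q,u')$ is an isomorphism onto
$\CC^{2n}\times N'$, and $g\in L$ if and only if
\[
g\bar c=Z(p)Z(q)u'\in B_-U' .
\]
Now $B_-N=B_-U'N'$ with unique factors. So the condition says that
$Z(p)Z(q)\in B_-N$ and that $u'$ is the inverse of its factor in~$N'$. Hence
$(p,q)$ identifies $L$ with the open subset of $\CC^{2n}$ on which the
polynomials
\[
\Delta_{\omega_k,\omega_k}(Z(p)Z(q))=\Delta_{\omega_k,\omega_k}(g\bar c)=\zeta_k
\]
do not vanish.

For $i\ne k$, the group $\varphi_i(SL_2)$ is stable under transposition and
fixes $v_k$. Therefore $(v_k,Z(p)v_k)=(v_k,e_k(p_k)\bar s_kv_k)=p_k$. Since
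$g\in Z(p)N$ and $\bar c^{-1}g\bar c\in N_-Z(q)N$, we get $x_{\omega_k}=p_k$
and $x_{c\omega_k}=q_k$.
\end{proof}

By \eqref{eq:beta}, the definition of the $y_j$ says that
$\zeta_k=y^{\beta_k}$. By \eqref{eq:1-c}, it follows that
\begin{equation}
\label{eq:zeta}
y^{(1-c)\lambda}=\prod_k\zeta_k^{\langle\lambda,\alpha_k^\vee\rangle}.
\end{equation}
In view of \eqref{eq:step} and \eqref{eq:neighbors}, the next proposition is
the family of identities \eqref{eq:nonspecial}.

\begin{proposition}
\label{pr:mesh}
For every step $(w,k)$,
\begin{equation}
\label{eq:mesh}
x_{w\omega_k}\,x_{ws_k\omega_k}=\prod_{i\ne k}x_{w\omega_i}^{-a_{i,k}}+y^{w\alpha_k}.
\end{equation}
\end{proposition}

\begin{proof}
The vector $\xi=v_k\wedge\bar s_kv_k$ is fixed by $N$ and has weight
$-\sum_{i\ne k}a_{i,k}\omega_i$. For the induced form on the exterior square we
therefore have
\[
(\xi,g\xi)=\prod_{i\ne k}(v_i,gv_i)^{-a_{i,k}},
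\]
first on $N_-HN$ and then, by density, on~$G$. Put $\gamma=w\omega_k$,
$v=\bar wv_k$ and $v'=\bar cv$. The vectors $v'$ and $\bar w\bar s_kv_k$ both
have norm $1$ and lie in the weight space of $c\gamma=ws_k\omega_k$, which is a
line. So they agree up to sign. Replacing $g$ by $\bar w^{-1}g\bar w$, we
obtain on $L$
\[
x_\gamma\,x_{c\gamma}-(v',gv)(v,gv')=\prod_{i\ne k}x_{w\omega_i}^{-a_{i,k}} .
\]

It remains to evaluate the second term. Since $(1-c)\gamma=w\alpha_k>0$,
formula \eqref{eq:1-c} gives $\langle c\gamma,\beta_i^\vee\rangle\le0$ for
all~$i$. For $m\ge1$, the vector $c\gamma-m\beta_i$ is thus longer than
$c\gamma$, and is not a weight of our representation. Hence $U^T$ fixes $v'$.
By \eqref{eq:bruhat}, an element $g\in L$ can be written as
\[
g=u_1\bar cu_2=u_3a\bar c^{-1}u_4,\qquad
u_1\in U,\ u_2\in N,\ u_3\in N_-,\ a\in H,\ u_4\in U^T .
\]
The two expressions give
\[
(v',gv)=(v',\bar cu_2v)=(v,u_2v)=1,\qquad (v,gv')=(v,u_3av)=a^\gamma .
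\]
Finally, $g\bar c\in N_-aN$, so $a^{\omega_i}=\zeta_i(g)$ for all $i$. By
\eqref{eq:zeta}, $a^\gamma$ is the value at $g$ of
$y^{(1-c)\gamma}=y^{w\alpha_k}$.
\end{proof}

\section{Proofs of Theorems~\ref{th:ring} and~\ref{th:variables}}
\label{sec:cluster}

The first $n$ relations \eqref{eq:mesh} express the $x_{c\omega_k}$ rationally
through the $x_{\omega_i}$ and $y_j$. By Proposition~\ref{pr:coordinates},
these $2n$ functions generate $\CC(L)$ and are algebraically independent. So
$\Sigma_0$ is a seed.

We recall the definitions from \cite{ca4}. Coefficients are Laurent monomials
in $y_1,\dots,y_n$, the operation $\oplus$ takes the minimum of each exponent,
and $[b]_+=\max(b,0)$. The mutation of a seed $((z_i),(\eta_j),B)$ at $k$
replaces $z_k$ by the element $z_k'$ given by the exchange relation
\begin{equation}
\label{eq:exchange}
z_kz_k'=\frac{\eta_k}{\eta_k\oplus1}\prod_i z_i^{[b_{i,k}]_+}
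+\frac{1}{\eta_k\oplus1}\prod_i z_i^{[-b_{i,k}]_+}.
\end{equation}
It inverts $\eta_k$ and multiplies every other $\eta_j$ by
$\eta_k^{[b_{k,j}]_+}(\eta_k\oplus1)^{-b_{k,j}}$. It negates row and column $k$
of $B$, and adds $[b_{i,k}]_+[b_{k,j}]_+-[-b_{i,k}]_+[-b_{k,j}]_+$ to every
other entry $b_{i,j}$. Let $\Acal$ be the algebra generated over
$\CC[\yy^{\pm1}]$ by the cluster variables of all seeds obtained from
$\Sigma_0$ by mutations. We quote one theorem.

\medskip\noindent
\textbf{Laurent phenomenon} (\cite[Theorem~3.1]{ca1},
\cite[Proposition~11.2]{ca2}). \emph{For every cluster $\zz=(z_1,\dots,z_n)$,
all cluster variables lie in $\ZZ[\yy][\zz^{\pm1}]$.}
\medskip

Suppose that $B=B(c')$ and that $k$ is initial for the Coxeter element $c'$.
Then mutation at $k$ turns $B$ into $B(s_kc's_k)$. With
$M=\prod_{i\ne k}z_i^{-a_{i,k}}$, the other rules become, for $j\ne k$,
\begin{align}
\label{eq:plus}
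z_kz_k'&=M+\eta_k, & \eta_j'&=\eta_j\eta_k^{-a_{k,j}}
&&\text{if }\eta_k\oplus1=1;\\
\label{eq:minus}
z_kz_k'&=\eta_k^{-1}M+1, & \eta_j'&=\eta_j
&&\text{if }\eta_k\oplus1=\eta_k .
\end{align}
Compare \eqref{eq:plus} with \eqref{eq:mesh} and with
$ws_k\alpha_j=w\alpha_j-a_{k,j}w\alpha_k$. We see that mutation at
$k_1,\dots,k_r$ takes $\Sigma_0$ to
\[
\Sigma_r=\bigl((x_{w_r\omega_i})_i,\ (y^{w_r\alpha_j})_j,\ B(c_{w_r})\bigr).
\]
So the $x_\gamma$ with $\gamma\in\Pi(c)$ are cluster variables, and the
identities \eqref{eq:mesh} are exchange relations.

\subsection*{The ring}
The cluster of $\Sigma_n$ is $(x_{c\omega_i})_i$, and $\zeta_k=y^{\beta_k}$. So
$\CC[L]\subseteq\Acal$ by Proposition~\ref{pr:coordinates}. Conversely, the
Laurent phenomenon for $\Sigma_0$ and $\Sigma_n$ shows that each cluster
variable is a quotient of an element of $\CC[L]$ by a monomial in the
$x_{\omega_i}$, and also by a monomial in the $x_{c\omega_i}$. By
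Proposition~\ref{pr:coordinates}, the ring $\CC[L]$ is factorial and these two
monomials are coprime. Hence the variable lies in $\CC[L]$, and
$\Acal=\CC[L]$.

\begin{lemma}
\label{lem:prime}
Cluster variables are prime in $\Acal$, and distinct ones are not associate.
\end{lemma}

\begin{proof}
The two monomials on the right of \eqref{eq:exchange} are distinct. Indeed,
they coincide only if column $k$ of $B$ vanishes and $\eta_k=1$. This property
is preserved by all mutations, and it fails for $\Sigma_0$.

Let $\zz$ be a cluster, and let $f$ divide $z_k$ in $\Acal$. Then $f$ is a unit
of $\CC[\yy^{\pm1},\zz^{\pm1}]$, so $f=\kappa y^\beta\prod z_j^{m_j}$ with
$\kappa\in\CC^*$. No $m_j$ is negative: otherwise the expression of $f$ in the
cluster mutated at $j$ would have a binomial in its denominator. The same
applies to $z_k/f$, and to $1/f$ when $f$ is a unit. Hence the units of $\Acal$
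are the $\kappa y^\beta$, and $z_k$ is irreducible. As $\Acal$ is factorial,
$z_k$ is prime.

If $\kappa y^\beta z_k$ is also a cluster variable, the Laurent phenomenon in
both directions makes $\kappa y^\beta$ a unit of $\ZZ[\yy]$, so it is $\pm1$.
The sign is $+$, because every cluster variable is a subtraction-free
expression in $\yy$ and~$\zz$.
\end{proof}

\subsection*{The cluster variables}
For a cluster $\zz$ and a variable $z$ in it, let $\nu=\nu_{\zz,z}$ be the
order of vanishing along $z=0$ on the field $\CC(\yy,\zz)$. Thus $\nu(z)=1$,
and $\nu$ vanishes on the rest of $\zz$ and on the coefficients. Lowest terms
cannot cancel in a sum of subtraction-free expressions. So every exchange
relation $uu'=p^+M^++p^-M^-$, with coefficients $p^\pm$ and products of cluster
variables $M^\pm$, gives
\begin{equation}
\label{eq:trop}
\nu(u)+\nu(u')=\min\bigl(\nu(M^+),\nu(M^-)\bigr).
\end{equation}

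\begin{lemma}
\label{lem:sign}
The only cluster variable $u$ with $\nu_{\zz,z}(u)>0$ is $z$.
\end{lemma}

\begin{proof}
If $\nu(u)>0$, then clearing denominators in the Laurent expansion of $u$ shows
that $z$ divides, in $\Acal$, the product of $u$ and a monomial in the other
variables of $\zz$. Now apply Lemma~\ref{lem:prime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:variables}]
Suppose that a variable $z$ of some cluster $\zz$ differs from all $x_\gamma$
with $\gamma\in\Pi(c)$, and let $\nu=\nu_{\zz,z}$. By Lemma~\ref{lem:sign},
$\nu(x_\gamma)\le0$ for all these $\gamma$. Then \eqref{eq:trop}, applied to
\eqref{eq:mesh}, says that $\gamma\mapsto\nu(x_\gamma)$ is additive at every
step. By Lemma~\ref{lem:additive}, $\nu(x_{-\omega_i})=-\nu(x_{\omega_i})$.
Neither of the two values is positive, so both are zero. Thus $\nu$ vanishes on
the initial cluster and, by \eqref{eq:trop}, on every cluster. This contradicts
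$\nu(z)=1$.

It remains to see that the $x_\gamma$ are distinct. For a weight $\lambda$, put
$x^\lambda=\prod_i x_{\omega_i}^{\langle\lambda,\alpha_i^\vee\rangle}$. Expand
the $x_\gamma$ in the initial cluster and set $\yy=0$. This removes the last
term of \eqref{eq:mesh}. By induction the specialized variables are nonzero,
and Lemma~\ref{lem:additive}, written multiplicatively, gives
\begin{equation}
\label{eq:y=0}
x_\gamma|_{\yy=0}=x^\gamma\qquad(\gamma\in\Pi(c)).
\end{equation}
These monomials are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
We have shown that $\Acal=\CC[L]$ and that there are finitely many cluster
variables. The product $z_kz_k'$, expanded in the cluster $\zz$, leaves two
possibilities for $\eta_k$ and column $k$ of $B$. So there are finitely many
seeds. The Cartan--Killing type is by definition that of the Cartan matrix from
which $B(c)$ was formed.
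\end{proof}

\section{Proof of Theorem~\ref{th:relations}}
\label{sec:primitive}

We already know that \eqref{eq:nonspecial} are exchange relations. To obtain
\eqref{eq:special}, relabel the last seed $\Sigma_\ell$ by the diagram
automorphism $i\mapsto i^\star$. It becomes
$((x_{-\omega_i})_i,(y_j^{-1})_j,B(c))$. Mutate it at $1,\dots,n$ in this
order. Each of these mutations is of the form \eqref{eq:minus}, so the new
variables $x_k'$ satisfy
\[
x_{-\omega_k}\,x_k'=y_k\prod_{i\prec_c k}(x_i')^{-a_{i,k}}
\prod_{k\prec_c i}x_{-\omega_i}^{-a_{i,k}}+1 .
\]
Hence $x_k'|_{\yy=0}=x^{\omega_k}$. By Theorem~\ref{th:variables} and
\eqref{eq:y=0}, the only cluster variable with this property is
$x_{\omega_k}$. This proves \eqref{eq:special}.

We now show that there are no other primitive relations. Fix a cluster variable
$z$, and consider the primitive relations
\begin{equation}
\label{eq:primitive}
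zu=pM+q,
\end{equation}
where $p,q$ are monomials in $\yy$ and $M$ is a product of cluster variables.
Call the pair $(u,M)$ the \emph{shape} of the relation. The shape determines
the relation, since $M$ is either $1$ or transcendental over $\CC(\yy)$. An
index is \emph{isolated} if it has no neighbors in the Dynkin diagram.

\begin{lemma}
\label{lem:shapes}
For $z=x_{\omega_1}$ there are at most two shapes, and at most one if the index
$1$ is isolated.
\end{lemma}

\begin{proof}
Let $\zz$ be the cluster whose mutation at $z$ gives \eqref{eq:primitive}, and
let $\nu=\nu_{\zz,z}$. Since $k_1=1$, the variable $z$ does not occur on the
right side of any relation \eqref{eq:mesh}. So, as in the proof of
Theorem~\ref{th:variables}, $\gamma\mapsto\nu(x_\gamma)$ is additive at every
step, and $\nu(x_{\omega_i})=0$ for $i\ne1$. Thus
$\nu(x_\gamma)=\langle\gamma,\alpha_1^\vee\rangle$ on $\Pi(c)$. Write
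$u=x_\delta$. It follows that $\langle\delta,\alpha_1^\vee\rangle=-1$, and that
$\langle\gamma,\alpha_1^\vee\rangle=0$ for every factor $x_\gamma$ of~$M$.

Now expand in the initial cluster and set $y_2=\dots=y_n=0$. The first step
gives
\[
x_{s_1\omega_1}=x^{s_1\omega_1}(1+\widehat y_1),\qquad
\widehat y_1=y_1x^{-\omega_1-s_1\omega_1}.
\]
At each later step $w\alpha_k\ne\alpha_1$, because the word is reduced, so the
last term of \eqref{eq:mesh} disappears. By Lemma~\ref{lem:additive} with
$r=1$, each $x_\gamma$ with $\gamma\ne\omega_1$ specializes to
$x^\gamma(1+\widehat y_1)^{-\langle\gamma,\alpha_1^\vee\rangle}$. So $M$
specializes to a Laurent monomial, and $zu$ to the binomial
\[
x^{\delta+\omega_1}+y_1x^{\delta-s_1\omega_1}.
\]
One of these two terms must be $q$. Hence $(\delta,q)$ is $(-\omega_1,1)$ or
$(s_1\omega_1,y_1)$. In each case $pM=zu-q$ determines $M$, by
Lemma~\ref{lem:prime}. If $1$ is isolated, then $s_1\omega_1=-\omega_1$ and
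$zu=1+y_1$, so both cases give the shape $(x_{-\omega_1},1)$.
\end{proof}

Let $z=x_\gamma$ now be arbitrary. One of the $\ell+n$ mutations performed
above removes $z$ from a seed with exchange matrix $B(c')$, at an index $k$
that is initial for $c'$. Let $\Acal'$ be the cluster algebra with principal
coefficients at a seed with this matrix. Everything proved so far applies to
$\Acal'$, with $c'$ in place of~$c$.

Starting from these two seeds, perform the same mutations in $\Acal$ and in
$\Acal'$. The exchange matrices agree. By \eqref{eq:trop}, the integers
$\nu(u)$ attached to corresponding variables of corresponding seeds also agree.
By Lemma~\ref{lem:sign}, these integers decide whether two variables are equal.
So we get a bijection between the cluster variables of $\Acal$ and of $\Acal'$
that preserves shapes. By Lemma~\ref{lem:shapes} for $\Acal'$, the variable $z$
is on the left side of at most two primitive relations of $\Acal$, and of at
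most one if $k$ is isolated.

The list \eqref{eq:special}, \eqref{eq:nonspecial} attains these bounds. It has
two entries with $x_\gamma$ on the left. Their terms $q$ are two different
members of the list $1$, $y^{\gamma-c\gamma}$, $y^{c^{-1}\gamma-\gamma}$, and
these three monomials are distinct because $1-c$ is injective. If $k$ is not
isolated, then $M\ne1$ in both entries, so they are different relations. This
proves Theorem~\ref{th:relations}.\qed

\section{Proof of Theorem~\ref{th:supplement}}
\label{sec:supplement}

The $\mathbf{g}$-vector $\lambda$ and the $F$-polynomial $F$ of $x_\gamma$ are
characterized by $x_\gamma=x^\lambda F(\widehat y_1,\dots,\widehat y_n)$, where
$\widehat y_j=y_j\prod_i x_{\omega_i}^{b_{i,j}}$ and $F$ is not divisible by
any variable \cite[Corollary~6.3]{ca4}. By \eqref{eq:y=0}, we have
$\lambda=\gamma$ and $F(0)=1$.

For $t\in(\CC^*)^n$, the number $F(t)$ is the value of $x_\gamma$ at a point of
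$L$ where all $x_{\omega_i}=1$ and $y_j=t_j$. Choose $a\in H$ with
$a^{\alpha_j}=t_j$ for all $j$, and put
\[
g=g_0\,ag_0^Ta^{-1}=f_1(1)\cdots f_n(1)\,e_n(t_n)\cdots e_1(t_1).
\]
This element lies in $N\bar cN$, in $N_-N$, and in
$N_-a\bar c^{-1}a^{-1}N_-$. So $g\in L$ and $x_{\omega_i}(g)=1$. As in the last
lines of the proof of Proposition~\ref{pr:mesh}, we get
$\zeta_k(g)=a^{\omega_k-c\omega_k}=a^{\beta_k}$, that is, $y_j(g)=t_j$. This
proves the formula for~$F$.

The denominator vector of $x_\gamma$ is
$d(\gamma)=-\sum_i\nu_{\xx,x_{\omega_i}}(x_\gamma)\,\alpha_i$, where $\xx$ is
the initial cluster. Apply \eqref{eq:trop} to the first $n$ steps. By induction
on $k$ and \eqref{eq:beta},
\[
d(c\omega_k)=\alpha_k+
\Bigl[-\sum_{i<k}a_{i,k}\beta_i+\sum_{i>k}a_{i,k}\alpha_i\Bigr]_+=\beta_k,
\]
where $[\,\cdot\,]_+$ is taken coordinatewise. The later steps involve only
noninitial variables, whose denominator vectors are nonnegative by
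Lemma~\ref{lem:sign}. So $d$ is additive at these steps. It agrees with
$c^{-1}-1$ on the basis $c\omega_1,\dots,c\omega_n$. By
Lemma~\ref{lem:additive} with $r=n$, the two agree on all noninitial weights.
\qed

\end{document}
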